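\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ci}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\Oup}{\Omega_{\mathrm{up}}}
\newcommand{\Odown}{\Omega_{\mathrm{down}}}
\newcommand{\Oleft}{\Omega_{\mathrm{left}}}
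\newcommand{\Oright}{\Omega_{\mathrm{right}}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Generalized Hastings-McLeod Functions]{Large-Parameter Asymptotics of
Generalized Hastings-McLeod Functions\\ without Steepest Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt and Buckingham showed that, for a large parameter, the generalized
Hastings-McLeod solutions of the Painlev\'e-II equation are approximated by an
algebraic function in one region of the complex plane and by an elliptic
function in another. We give a short proof of both results. The first follows
from a maximum principle for the Painlev\'e equation itself. The second follows
from a similar estimate for a scalar Riccati equation and the argument
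principle. No parametrix or turning-point analysis is needed. The proof also
shows that the Boutroux conditions have exactly one solution, and the error
estimate holds in the chordal metric with no points removed from the pole
region.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
For $\alpha>0$, the generalized Hastings-McLeod function $u^{(\alpha)}_{\HM}$ is
the unique solution of the Painlev\'e-II equation
\begin{equation}\label{PII}
u''(y)=2u(y)^3+yu(y)-\alpha
\end{equation}
for which
\begin{equation}\label{BC}
\begin{aligned}
u(y)&=\sqrt{-y/2}\,\bigl(1+\Oh(|y|^{-3/2})\bigr), && y\to-\infty,\\
u(y)&=(\alpha/y)\bigl(1+\Oh(y^{-3})\bigr), && y\to+\infty;
\end{aligned}
\end{equation}
see \cite{IK,CKV} and \cite[\S1.1]{BL}. Like every solution of \eqref{PII}, it is
meromorphic in $\Ci$.

In 2024, Schmidt and Buckingham \cite{SB} found its behavior for large
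half-integers $\alpha$, with $y$ of order $\alpha^{2/3}$. The scaled plane splits
into a \emph{pole-free region} and a \emph{pole region}. In each one they carry
out a Deift-Zhou analysis of a Riemann-Hilbert problem due to Buckingham and
Liechty \cite{BL}. This takes two $g$-functions with their sign charts, two sets
of contour deformations, two outer parametrices, six Airy parametrices, and
small-norm theory. We replace these constructions by two differential
inequalities, found in the proofs of Propositions \ref{complexProp} and
\ref{WKBProp}. No sign chart has to be known in advance, because the Stokes data
force the shape of the level curves.

Several of our tools have a long history. The closest earlier work in method is
that of Kapaev \cite{Kap}, who studied \eqref{PII} as $\Real\alpha\to\infty$ by
the isomonodromy method and obtained elliptic asymptotics with connection
formulae in general position. Masoero \cite{Mas} and Bertola, Chavez-Heredia, and
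Grava \cite{BCG} located poles of Painlev\'e functions by Bohr-Sommerfeld
conditions. The derivation of such conditions from the argument principle goes
back to Wentzel and Dunham \cite{Dun}. Progressive paths are standard in linear
asymptotics \cite{Olv}, and the triangulation used in Section \ref{quantSec} is
that of Gaiotto, Moore, and Neitzke \cite{GMN}. Solutions of nonlinear equations
that stay near an algebraic branch have been constructed by Borel summation in
\cite{KK,Nik}. Karali and Sourdis \cite[Appendix B]{KS} used upper and lower
solutions for the case $\alpha=0$. Finally, Proposition \ref{uniqueProp} expresses
the convexity of a regularized area; Eynard and Oukassi \cite{EO} construct
Boutroux curves by minimizing a functional of this kind.

\subsubsection{Notation}
In estimates, $c$ and $M$ denote positive constants that do not depend on the
large parameter and may change from line to line. The chordal distance on the
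Riemann sphere is
$\operatorname{ch}(a,b):=|a-b|(1+|a|^2)^{-1/2}(1+|b|^2)^{-1/2}$.

\subsubsection{Outline of the Paper}
Section \ref{initialSec} records the two differential equations that we use.
Theorem \ref{thm0} is proved in Section \ref{freeSec} and Theorem \ref{thm1} in
Section \ref{poleSec}. Appendix \ref{thetaApp} converts our elliptic formula into
the $\Theta$-function formula of \cite{SB}. Beyond the definition of
$u_{\HM}^{(\alpha)}$ and textbook analysis, we quote two results, both needed only
in the pole region. They are the linear problem of \cite{BL}, which is also the
starting point of \cite{SB}, and the classical description of the trajectories of
a polynomial quadratic differential.

\subsection{Results}
Put $k:=\alpha-\frac12$ and define $q_k$ by
\begin{equation}\label{qdef}
i\,q_k(x):=-(2k)^{-1/3}\,u^{(k+1/2)}_{\HM}\Bigl(-\frac{k^{2/3}}{2^{1/3}}\,x\Bigr).
\end{equation}
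Let $\Sigma_S:=\{\rho e^{\pm2\pi i/3}:\rho\ge3\}$. Let $S(x)$ be the root of
$S^3+xS-2i=0$ that is analytic off $\Sigma_S$ and satisfies $S\sim-i\sqrt x$ as
$x\to+\infty$ and $S\sim2i/x$ as $x\to-\infty$. The two regions of \cite{SB} are
described in Section \ref{regionSec}.

\begin{theorem}\label{thm0}
As $k\to+\infty$ through real values,
\[
i\,q_k(x)=-i\,\frac{S(x)}2+\Oh(1/k)
\]
uniformly on compact subsets of the pole-free region.
\end{theorem}

The second result involves the quartic
\begin{equation}\label{quartic}
P(z;x,E):=z^4+\frac x2z^2+iz+E .
\end{equation}
The moment conditions of \cite{SB} say that the endpoints $A,B,C,D$ are the zeros
of such a quartic.

\begin{definition}
A polynomial $P$ is \emph{Boutroux} if $\int\sqrt P\dd z$ is real along every
path that begins and ends at zeros of $P$. A \emph{level arc} is an arc between
two zeros, containing no other zero, along which $\Imag\int\sqrt P\dd z$ is
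constant.
\end{definition}

When \eqref{quartic} has simple zeros, being Boutroux is equivalent to the two
Boutroux conditions of \cite{SB}, since the period of $\sqrt P\dd z$ around
infinity is $\pm\pi$.

Suppose that the zeros are simple and that there are level arcs $\Sigma_1$ from
$A$ to $B$, $\Gamma$ from $B$ to $C$, and $\Sigma_2$ from $C$ to $D$. We call this
a \emph{chain}. Let $\T$ be the torus $R^2=P$, made of two sheets cut along
$\Sigma_1\cup\Sigma_2$, with $R\sim\pm z^2$ at the points $\infty^\pm$. The cycle
$\fa$ closely encircles $\Sigma_1$ counterclockwise on the plus sheet. The cycle
$\fb$ runs along $\Gamma$ from $C$ to $B$ on the plus sheet and returns on the
minus sheet. For $\gamma\in\{\fa,\fb\}$ put $I_\gamma:=\oint_\gamma R\dd z$ and
$J_\gamma:=\oint_\gamma\dd z/R$, and set
\begin{equation}\label{constants}
\A(z):=\frac{2\pi i}{J_\fa}\int_A^z\frac{\dd z}{R},\qquad
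\B:=2\pi i\frac{J_\fb}{J_\fa},\qquad
\K:=\pi i+\frac\B2,\qquad
\varphi:=2iI_\fb-\frac{\B}{\pi}I_\fa .
\end{equation}
The Abel map $\A$ identifies $\T$ with $\Ci/\mathcal L$, where
$\mathcal L:=2\pi i\Z+\B\Z$. We write $\A(\infty)$ for
$\A(\infty^+)=-\A(\infty^-)$. Let $Z$ be the even elliptic function with
$Z(\A(z))=z$.

\begin{theorem}\label{thm1}
For each $x$ in the pole region, exactly one value $E=E(x)$ makes \eqref{quartic}
Boutroux. This quartic has simple zeros, and its level arcs form a chain. With
either orientation of the chain, put
\[
Y_k(x):=Z\bigl(\A(\infty)+\K+k\varphi\bigr).
\]
Then, as $k\to\infty$ through $\N$,
\begin{equation}\label{chordal}
\operatorname{ch}\bigl(q_k(x),Y_k(x)\bigr)=\Oh(1/k)
\end{equation}
uniformly on compact subsets of the pole region. In particular, wherever $Y_k$
stays bounded,
\begin{equation}\label{thetaForm}
i\,q_k(x)=i\left(\A_{-1}\,(\mathfrak L_{22}-\mathfrak L_{12})
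-\frac{B^2+D^2-A^2-C^2}{2(B+D-A-C)}\right)+\Oh(1/k).
\end{equation}
The expression in parentheses equals $Y_k(x)$. It is written in the notation of
\cite{SB}, which is recalled in Appendix \ref{thetaApp}.
\end{theorem}

\begin{remark}
To allow for poles, \cite[Theorem 1.2]{SB} also states the result as a quotient
$Y_k=N_1/N_2$ with an error term in both numerator and denominator. Estimate
\eqref{chordal} is that statement in a form independent of the common factor in
$N_1,N_2$. It says that $q_k=(N_1+e_1)/(N_2+e_2)$ with
$e_j=\Oh((|N_1|+|N_2|)/k)$. In \cite{SB} the existence of $A,B,C,D$ is a
hypothesis, and disks around certain exceptional points are removed. Neither is
needed here.
\end{remark}

\section{The Initial Differential Equations}\label{initialSec}

With $\eps:=1/\alpha$, the substitution
$w(x):=2(2\alpha)^{-1/3}u(-2^{-1/3}\alpha^{2/3}x)$ turns \eqref{PII} into
\begin{equation}\label{wEq}
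2\eps^2w''=w^3-xw-2 .
\end{equation}
For $u=u_{\HM}^{(\alpha)}$ we have
\begin{equation}\label{qw}
q_k(x)=\tfrac i2(\alpha/k)^{1/3}\,w\bigl((k/\alpha)^{2/3}x\bigr).
\end{equation}
The pole-free region requires nothing else.

For the pole region we use the Riemann-Hilbert representation of Buckingham and
Liechty \cite{BL}, written as a statement about a linear system. Let $k\in\N$.
There are meromorphic functions $\cU(s)$ and $\cV(s)$ with
\begin{equation}\label{UV}
\cU''=(s+2\cU\cV)\,\cU,\qquad
\cU'/\cU=-2^{1/3}u_{\HM}^{(k+1/2)}(-2^{1/3}s),
\end{equation}
such that the system
\begin{equation}\label{Lax}
\frac{\partial\boldsymbol\Psi}{\partial\zeta}=
\begin{bmatrix}-i(4\zeta^2+s+2\cU\cV)&4i\zeta\,\cU-2\cU'\\
-4i\zeta\cV-2\cV'&i(4\zeta^2+s+2\cU\cV)\end{bmatrix}\boldsymbol\Psi
\end{equation}
has column solutions $F$ and $G$ with the following property. The matrix equal to
\[
[F,\ G]\ \text{ for }|\arg(\pm\zeta)|\le\tfrac\pi6,\quad
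[F+G,\ G]\ \text{ for }|\arg\zeta-\tfrac\pi2|\le\tfrac\pi3,\quad
[F,\ F+G]\ \text{ for }|\arg\zeta+\tfrac\pi2|\le\tfrac\pi3
\]
is $(\mathbb I+\Oh(1/\zeta))\,\zeta^{k\sigma_3}e^{-i(4\zeta^3/3+s\zeta)\sigma_3}$
as $\zeta\to\infty$, where $\sigma_3=\operatorname{diag}(1,-1)$. Stokes
multipliers depend analytically on $s$, so this holds for all complex $s$ at which
$\cU$ and $\cV$ are finite.

Let $\Sec_j$ be the sector $(j-1)\pi/3<\arg\zeta<j\pi/3$. Then $G$ decays in
$\Sec_1$ and $\Sec_3$, $F+G$ decays in $\Sec_2$ and $\Sec_5$, and $F$ decays in
$\Sec_4$ and $\Sec_6$. We record these three coincidences in scalar form.

\begin{definition}
Let $i\hbar>0$, $P_0(z)=z^4+c_2z^2+c_1z+c_0$, and $p^2=P_0(q)$. The quadruple
$(\hbar,P_0,q,p)$ is \emph{admissible} if the Riccati equation
\begin{equation}\label{Ric0}
\hbar\eta'+\eta^2=P_0(z)+\hbar\Bigl(q-z+\frac{\eta+p}{z-q}\Bigr)
\end{equation}
has solutions $\eta_j=\hbar f_j'/f_j$, $1\le j\le6$, with $f_j$ entire, such that
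$\eta_j=(-1)^{j+1}(z^2+c_2/2)+o(1)$ as $z\to\infty$ in closed subsectors of
$\Sec_j$, and
\begin{equation}\label{coincide}
\eta_1=\eta_3,\qquad\eta_2=\eta_5,\qquad\eta_4=\eta_6 .
\end{equation}
\end{definition}

\begin{proposition}\label{admProp}
Let $k\in\N$. For $x$ outside a discrete set $\mathcal N_k$, the quadruple
\[
\hbar=\frac1{2ik},\qquad P_0=P(\,\cdot\,;x,c_0),\qquad q=q_k(x),\qquad
p=\frac ik\,q_k'(x)
\]
is admissible, where $c_0$ is fixed by $P_0(q)=p^2$.
\end{proposition}

\begin{proof}
Put $\zeta=(k/2)^{1/3}z$ and $s=(k/2)^{2/3}x$. Let $\mathcal N_k$ consist of the
poles of $\cU$ and $\cV$ and the zeros of $\cU$. By \eqref{UV}, the system
\eqref{Lax} for a column $(f,\tilde f)$ becomes
\[
\hbar f'=a_{11}f+a_{12}\tilde f,\qquad
\hbar\tilde f'=a_{21}f-a_{11}\tilde f,
\]
where $a_{11}=q^2-p-z^2$ and $a_{12}$ is a nonzero multiple of $z-q$. The
asymptotics of $[F,G]$ show that the eigenvalues of the coefficient matrix are
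$\pm(z^2+\frac x4+\frac i{2z})+\Oh(z^{-2})$. So the polynomial
$a_{11}^2+a_{12}a_{21}$ has the form \eqref{quartic}. Its value at $q$ is $p^2$,
so it is $P_0$. Now $\eta=\hbar f'/f$ satisfies
\[
\hbar\eta'+\eta^2=P_0+\hbar a_{11}'+\hbar\,\frac{\eta-a_{11}}{z-q},
\]
which is \eqref{Ric0}. Take for $f_j$ the first component of the column that
decays in $\Sec_j$. Its expansion in $\Sec_j$ may be differentiated, and this gives
the behavior of $\eta_j$.
\end{proof}

\section{Analysis in the Pole-Free Region}\label{freeSec}

\subsection{Defining the Pole-Free Region}\label{regionSec}
The right-hand side of \eqref{wEq} vanishes at $w=T$ when
\begin{equation}\label{cubic}
x=T^2-2/T .
\end{equation}
If $T=\rho e^{\pm i\pi/3}$, then $x=(\rho^2+2/\rho)e^{\pm2\pi i/3}\in\Sigma_S$. So
the number of roots $T$ in the sector $|\arg T|<\pi/3$ is constant for
$x\notin\Sigma_S$, and taking $x=0$ shows that it is one. For $x\in\Sigma_S$, two
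roots lie on a boundary ray and the third on the opposite ray. Hence \eqref{cubic}
maps the sector conformally onto $\Ci\setminus\Sigma_S$. Its inverse $T(x)$ is
positive on $\R$ and has convergent expansions
\begin{equation}\label{Texp}
T=\sqrt x\,\bigl(1+\Oh(x^{-3/2})\bigr)\quad(x\to+\infty),\qquad
T=-\frac2x\bigl(1+\Oh(x^{-3})\bigr)\quad(x\to-\infty).
\end{equation}
Thus $T=iS$, and $\tau:=T^3$ maps $\Ci\setminus\Sigma_S$ conformally onto
$\Ci\setminus(-\infty,0]$. Define
\begin{equation}\label{xi}
\xi:=2\arcsinh\sqrt\tau+\tfrac23(\tau-2)\sqrt{1+1/\tau}.
\end{equation}
Differentiation gives
\begin{equation}\label{xiDer}
\frac{\dd\xi}{\dd\tau}=\frac23\,\frac{(\tau+1)^{3/2}}{\tau^{3/2}},\qquad
\Bigl(\frac{\dd\xi}{\dd x}\Bigr)^2=\frac{3T^2-x}2 .
\end{equation}

The first of these is a Schwarz-Christoffel formula. As boundary values from the
upper half-plane, $\xi$ sends $(0,\infty)$ to $\R$, $(-1,0)$ to $(i\pi,i\infty)$,
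and $(-\infty,-1)$ to $i\pi+(-\infty,0)$. To describe the polygon, let $Q_1$ and
$Q_2$ be the first and second quadrants. Glue $Q_2$ to $Q_1$ along $(0,i\pi)$, and
glue a separate copy of $i\pi+Q_2$ to $Q_1$ along $(i\pi,i\infty)$. The resulting
surface has angle $5\pi/2$ at $i\pi$, and two vertices at infinity with openings
$\pi/2$ and $\pi$. Its Schwarz-Christoffel map with prevertices $-1,0,\infty$ has
the exponents in \eqref{xiDer} and the same boundary lines as $\xi$, so it equals
$\xi$.

By reflection, the set $\{\Real\xi\ne0\}$ has four components in
$\Ci\setminus\Sigma_S$. The map $\xi$ takes two of them, $\Oleft$ and $\Oright$,
conformally onto the left and right half-planes. It takes the other two, $\Oup$
and $\Odown$, onto $i\pi+Q_2$ and its mirror image.

\begin{definition}
The \emph{pole-free region} $\Omega_0$ consists of $\Oleft$, $\Oright$, and the
open arc between them. It is mapped conformally by $\xi$ onto the slit plane
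\[
\Pi:=\Ci\setminus\{it:t\in\R,\ |t|\ge\pi\}.
\]
The \emph{pole region} is $\Ci\setminus\overline{\Omega_0}=\Oup\cup\Odown$.
\end{definition}

The region $\Oup$ has two sides, which meet at $x_*:=3e^{2\pi i/3}$. One is a
curve shared with $\Oright$. The other is a ray of $\Sigma_S$ shared with
$\Oleft$. On this ray the boundary value of $T$ has modulus less than $1$ from
$\Oleft$ and greater than $1$ from $\Oup$.

To compare with \cite{SB}, note that \eqref{quartic} has a multiple zero exactly
when
\begin{equation}\label{degenerate}
P=(z-iT/2)^2\bigl((z+iT/2)^2-1/T\bigr)
\end{equation}
for some root $T$ of \eqref{cubic}. Let $b$ be a zero of the second factor. The
substitution $z+iT/2=iT^{-1/2}\sinh t$ gives, along any path,
\begin{equation}\label{degInt}
4i\int_b^{iT/2}\sqrt P\dd z\equiv\pm\xi\pmod{\pi i}.
\end{equation}
The real part of the left-hand side is the function $\mathfrak c(x)$ whose zero
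set delimits the regions in \cite[\S3.2]{SB}. So the regions above are the ones
described there.

\subsection{The Real Line}
From now on $w$ is the solution of \eqref{wEq} given by $u^{(\alpha)}_{\HM}$, and
$v:=w-T$. With $\mu:=\dd\xi/\dd x$, equations \eqref{wEq} and \eqref{xiDer} give
\begin{equation}\label{vEq}
\eps^2v''=\mu^2v+\tfrac32Tv^2+\tfrac12v^3-\eps^2T''.
\end{equation}

\begin{proposition}\label{realProp}
On compact subsets of $\R$, $|v|+\eps|v'|=\Oh(\eps^2)$.
\end{proposition}

\begin{proof}
Let $\rho:=(1+x^2)^{-3/2}$. By \eqref{Texp}, there is $M_0$ with
$|T''|+|(T\rho)''|\le M_0\rho\,(1+T^3)$ on $\R$. At $w=T(1+h)$ the right-hand side
of \eqref{wEq} equals
\[
h\bigl[(1+h)(2+h)T^3+2\bigr],
\]
and the bracket is at least $\frac34(1+T^3)$ when $|h|\le\frac12$. Hence, for
small $\eps$, the functions $w_\pm:=T(1\pm3M_0\eps^2\rho)$ satisfy
\[
|2\eps^2w_\pm''|\le2M_0\eps^2\rho\,(1+T^3)\le\pm(w_\pm^3-xw_\pm-2).
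\]
They are therefore ordered upper and lower solutions of \eqref{wEq}, and each
interval $[-n,n]$ carries a solution lying between them \cite{DH}. By the
Arzel\`a-Ascoli theorem, so does $\R$. By \eqref{Texp}, that solution corresponds
to a solution of \eqref{PII} satisfying \eqref{BC}, so it is $w$. Thus
$v=\Oh(\eps^2)$ on compact sets. Now \eqref{vEq} gives $v''=\Oh(1)$, and Taylor's
formula with step $\eps$ gives $v'=\Oh(\eps)$.
\end{proof}

\subsection{Error Analysis in the Complex Plane}
We now bend the real line through the gap between the two slits of $\Pi$.

\begin{proposition}\label{complexProp}
On compact subsets of $\Omega_0$, $w=T+\Oh(\eps^2)$.
\end{proposition}

\begin{proof}
Identify $\Omega_0$ with $\Pi$. Every compact subset of $\Pi$ is covered by a
family of paths
\[
\gamma_s:\quad\xi=t+is\beta(t),\qquad|t|\le t_0,\quad|s|\le1,
\]
where $\beta\ge0$ is smooth, $\beta(\pm t_0)=0$, and $\beta(0)<\pi$. The union of
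these paths is compact in $\Pi$, so $T$, $T''$, $\mu$, $\mu'$, and $1/\mu$ are
bounded on it. By \eqref{vEq}, the functions $v_\pm:=\eps v'\pm\mu v$ satisfy
\[
\eps v_\pm'=\pm\mu v_\pm+N_\pm,\qquad
N_\pm:=\pm\eps\mu'v+\tfrac32Tv^2+\tfrac12v^3-\eps^2T''.
\]
Let $m(s)\in[0,\infty]$ be the largest value of $|v_+|$ and $|v_-|$ on $\gamma_s$.
It is continuous in $s$ because $v_\pm$ are meromorphic.

Suppose $m=m(s)\le1$. Since $2\mu v=v_+-v_-$, we have
$N_\pm=\Oh(\eps^2+\eps m+m^2)$ on $\gamma_s$. If the value $m$ is attained at an
endpoint, then $m=\Oh(\eps^2)$ by Proposition \ref{realProp}. If it is attained by
$|v_\pm|$ at an interior point, then at that point
\[
0=\frac\eps2\frac{\dd}{\dd t}|v_\pm|^2
=\Real\Bigl[(1+is\beta')\,\overline{v_\pm}\Bigl(\pm v_\pm+\frac{N_\pm}\mu\Bigr)\Bigr]
=\pm m^2+\Oh(m|N_\pm|).
\]
In both cases $m\le M(\eps^2+\eps m+m^2)$, with $M$ independent of $s$. By
Proposition \ref{realProp} we may also assume $m(0)\le M\eps^2$. For small $\eps$
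the inequality excludes the value $m=2M\eps^2$. By continuity, $m(s)<2M\eps^2$ for
every $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
Since $\alpha/k=1+\Oh(1/k)$, Proposition \ref{complexProp} and \eqref{qw} give
$q_k=iT/2+\Oh(1/k)=-S/2+\Oh(1/k)$.
\end{proof}

\section{Analysis in the Pole Region}\label{poleSec}
We treat $\Oup$. The same arguments apply to $\Odown$, with $\overline{x_*}$ in
place of $x_*$.

\subsection{Boutroux Polynomials}

\begin{proposition}\label{uniqueProp}
Two monic Boutroux quartics that differ by a constant are equal.
\end{proposition}

\begin{proof}
For a Boutroux quartic $P$, let $h:=\Imag\int\sqrt P\dd z$, integrated from any
zero. The quotient $W:=h/\sqrt P$ does not depend on the zero, the path, or the
branch. It is continuous on $\Ci$, and $\bar\partial W=\frac i2\overline P/|P|$ off
the zeros.

Let $P_1-P_2$ be constant. As $z\to\infty$ we have $h_j=\Oh(z^3)$,
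$h_1-h_2=\Oh(1)$, and $P_1^{-1/2}-P_2^{-1/2}=\Oh(z^{-6})$. So
$W_1-W_2=\Oh(z^{-2})$, and Green's formula shows that
$\overline{P_1}/|P_1|-\overline{P_2}/|P_2|$ has integral zero over $\Ci$.
Multiplying by the constant $P_1-P_2$ and taking real parts gives
\[
\iint_\Ci\bigl(|P_1|+|P_2|\bigr)\bigl(1-\cos\arg(P_1/P_2)\bigr)=0 .
\]
Thus the rational function $P_1/P_2$ is positive almost everywhere, so it equals
$1$.
\end{proof}

\begin{proposition}\label{nondegProp}
If $x\in\Oup$ and $P(\,\cdot\,;x,E)$ is Boutroux, then its zeros are simple.
\end{proposition}

\begin{proof}
By \eqref{degInt}, the quartic \eqref{degenerate} is Boutroux exactly when $T$
belongs to $\mathcal G:=\{T\ne0:\Real\xi=0\}$. Section \ref{regionSec} describes
this set in the variable $\tau=T^3$. It consists of the cube roots of $-1$ and
finitely many open arcs, each of which ends at one of these roots.

A quartic \eqref{quartic} cannot have two double zeros, since a square with no
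cubic term has no linear term. So Proposition \ref{uniqueProp} shows that
$T\mapsto x$ is injective on $\mathcal G$. The two sides of $\Oup$ are images of
arcs of $\mathcal G$. The image of any other arc therefore avoids $\partial\Oup$.
If it meets $\Oup$, it lies in $\Oup$ and ends at $x_*$, because the other possible
endpoints $3$ and $\overline{x_*}$ are not in the closure of $\Oup$.

Near $T_*=e^{i\pi/3}$, the differences $\xi-i\pi$ and $x-x_*$ vanish to orders
$5/2$ and $2$ in $T-T_*$. Hence exactly five arcs end at $T_*$, their images reach
$x_*$ in five equally spaced directions, and $\Oup$ has opening
$\frac45\cdot\frac\pi2=\frac{2\pi}5$. So $\Oup$ lies between two consecutive
directions and contains none of the five images.
\end{proof}

\subsection{The Riccati Equation on Progressive Paths}
To treat large and small $q$ together, we absorb a constant into $P_0$. For an
admissible quadruple, define the \emph{modified quartic}
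\begin{equation}\label{modified}
P_0+\hbar(q-\chi p),\qquad\chi:=\frac{\bar q}{1+|q|^2}.
\end{equation}
In this subsection and the next, we fix a sequence of admissible quadruples with
$\hbar\to0$ whose modified quartics $P_n$ converge to a quartic $P_*$ with simple
zeros. We omit the index $n$ from $\hbar$, $q$, $p$, and $\eta_j$. Equation
\eqref{Ric0} becomes
\begin{equation}\label{Ric}
\hbar\eta'+\eta^2=P_n+\hbar\Bigl(\frac\eta{z-q}+g\Bigr),\qquad
g:=\frac p{z-q}+\chi p-z=\frac{p\,(1+\bar qz)}{(1+|q|^2)(z-q)}-z .
\end{equation}
From $p^2=P_n(q)-\hbar(q-\chi p)$ we get $|p|\le M(1+|q|^2)$. Since
$|q|\le|z|+|z-q|$, it follows that for each fixed $d>0$,
\begin{equation}\label{gBound}
|g|+|g'|\le M(1+|z|^2)\qquad\text{when }|z-q|\ge d .
\end{equation}

Write $R_*=\sqrt{P_*}$, $R_n=\sqrt{P_n}$, and $\phi:=i\int R_*\dd z$. A unit-speed
$C^1$ path $z(t)$ is \emph{progressive} if
$\frac{\dd}{\dd t}\Real\phi\ge c(1+|z|^2)$ for a continuous branch of $R_*$. We
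require each unbounded end to have a limiting tangent direction inside one of the
sectors. A point is \emph{accessible from $\Sec_j$} if a progressive path runs to
it from infinity in $\Sec_j$.

\begin{proposition}\label{WKBProp}
Let $z_0$ be accessible from $\Sec_j$, and let $d>0$. Uniformly for $z$ near $z_0$
with $|z-q|\ge d$,
\[
\eta_j=R_n+\hbar r+\Oh(\hbar^2),\qquad
r:=-\frac{R_n'}{2R_n}+\frac1{2(z-q)}+\frac g{2R_n},
\]
where $R_n$ is the branch close to the branch of $R_*$ on the path.
\end{proposition}

\begin{proof}
A progressive path stays progressive under $C^1$-small perturbations. So we may
move its endpoint to $z$ and push it off a small disk about $q$, keeping $c$ and
the radius of the disk independent of $n$ and $z$. On this path $R_n/R_*\to1$
uniformly, so $\Real(iR_n\dot z)\ge c$. By \eqref{gBound}, $r$ and $r'$ are
uniformly bounded on it.

By \eqref{Ric}, the error $e:=\eta_j-R_n-\hbar r$ satisfies
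\[
\hbar e'+2R_ne=-e^2+\hbar\Bigl(\frac1{z-q}-2r\Bigr)e
-\hbar^2\Bigl(r'+r^2-\frac r{z-q}\Bigr).
\]
Since $1/\hbar=i/|\hbar|$, we obtain
\[
|\hbar|\frac{\dd|e|}{\dd t}\le-2c|e|+|e|^2+M|\hbar||e|+M|\hbar|^2 .
\]
For small $\hbar$, the right-hand side is negative when $|e|=M|\hbar|^2/c$. At the
start of the path $\Real\phi\to-\infty$, so $R_n\sim(-1)^{j+1}z^2$ there, and
$e\to0$ for each fixed $n$. Hence $|e|$ never reaches $M|\hbar|^2/c$.
\end{proof}

If a progressive path runs from $\Sec_j$ to $\Sec_l$, then its reverse is
progressive for the other branch. At a point of the path away from $q$ we then have
$\eta_j=R_n+\Oh(\hbar)$ and $\eta_l=-R_n+\Oh(\hbar)$, so $\eta_j\ne\eta_l$. By
\eqref{coincide},
\begin{equation}\label{forbidden}
\text{no progressive path joins $\Sec_j$ to $\Sec_l$ when }jl\in\{13,\,25,\,46\}.
\end{equation}

\subsection{The Quantization Conditions}\label{quantSec}
We use the following classical facts about a quartic with simple zeros; see
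\cite{Str}, \cite[\S6]{GMN}, and \cite[\S3 and Lemma 10.1]{BS}. A
\emph{$\vartheta$-trajectory} is a maximal curve on which
$\arg\mathrm d\phi\equiv\vartheta\pmod\pi$. For all but countably many
$\vartheta\in(-\frac\pi2,\frac\pi2)$, no such curve joins two zeros. Fix such a
$\vartheta$. Each zero then emits three $\vartheta$-trajectories, which go to
infinity in three of the six directions $(2j-1)\pi/6+\vartheta/3$. These directions
lie one in each $\Sec_j$. The four triples of indices are the triangles of a
triangulation of the hexagon $123456$. Each diagonal $jl$ corresponds to a domain
that $\phi$ maps onto a strip. This domain is filled with $\vartheta$-trajectories
from $\Sec_j$ to $\Sec_l$, and the zeros of the two adjacent triangles lie on its
opposite sides.

\begin{proposition}\label{quantProp}
The quartic $P_*$ is Boutroux, and its level arcs form a chain. Let $\ell$ be a
fixed, sufficiently thin loop around one of these arcs. If $q$ stays a fixed
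distance from $\ell$, then for either branch of $R_n$,
\begin{equation}\label{BS}
\oint_\ell\Bigl(\frac{R_n}\hbar+\frac1{2(z-q)}+\frac g{2R_n}\Bigr)\dd z
\equiv\pi i+\Oh(\hbar)\pmod{2\pi i}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The triangulation.} Trajectories inside a strip are progressive, so by
\eqref{forbidden} the diagonals $13$, $25$, and $46$ do not occur. The only
triangulations that avoid them are
\[
\{15,14,24\}\qquad\text{and}\qquad\{26,36,35\}.
\]
In both, the four triangles are arranged in a row. Also, for any two adjacent
triangles, the two vertices $j,l$ not on the common diagonal form one of the pairs
$13$, $25$, $46$. Fix two adjacent triangles. Let $z_1$ be the zero of the one with
vertex $j$, and $z_2$ the zero of the one with vertex $l$. Let $\sigma$ be the arc
from $z_1$ to $z_2$ across the strip that is straight in the coordinate $\phi$.

\emph{Rounding a corner.} At a simple zero, the three curves on which $\Real\phi$
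is constant cut a neighborhood into three wedges. Each wedge contains one of the
three $\vartheta$-trajectories. A branch of $\phi$ maps any two wedges, together
with the curve between them, onto a disk slit along a vertical radius. Suppose a
path enters the zero along a radius in one wedge and leaves along a radius in
another. Moving it slightly past the tip of the slit makes it progressive there.

\emph{The arc $\sigma$ is level.} Suppose it is not. At $z_1$ the strip lies
between the two trajectories that do not lead to $\Sec_j$. So $\sigma$ leaves $z_1$
in a wedge other than that of the trajectory from $\Sec_j$. The same holds at $z_2$
with $\Sec_l$. Rounding both corners of the path
$\Sec_j\to z_1\to z_2\to\Sec_l$ then contradicts \eqref{forbidden}.

The three arcs $\sigma$ therefore form a chain. Any integral of $R_*\dd z$ between
zeros is an integer combination of the integrals along these arcs, so $P_*$ is
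Boutroux. There is no other level arc. Otherwise the subharmonic function $|h|$,
with $h$ as in the proof of Proposition \ref{uniqueProp}, would vanish on a closed
curve and hence inside it.

\emph{Points near $\sigma$ are accessible.} A thin neighborhood of $\sigma$, with
$\sigma$ removed, is covered by four pieces. Two are the closed wedges at $z_1$ and
$z_2$ that contain the trajectories from $\Sec_j$ and $\Sec_l$. A point of such a
wedge is accessible: leave that trajectory shortly before the zero and go to the
point along a $\phi$-straight segment. The other two pieces lie along the two sides
of $\sigma$. A point in either is joined to $z_1$ by a $\phi$-straight segment that
is not level, so it is accessible from $\Sec_j$ after rounding the corner at $z_1$.

\emph{The argument principle.} Put $\eta:=\eta_j=\eta_l$. By Proposition
\ref{WKBProp} and compactness, $\eta=R_n+\hbar r+\Oh(\hbar^2)$ at every point of
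$\ell$, for some branch of $R_n$. Since $\eta$ is continuous, the branch is
continuous along $\ell$. As $\eta=\hbar f_j'/f_j$ with $f_j$ entire,
$\hbar^{-1}\oint_\ell\eta\dd z\in2\pi i\Z$. Also
$\oint_\ell R_n'/(2R_n)\dd z=\pm\pi i$, because $\ell$ encloses two zeros. This is
\eqref{BS} for one branch. Negating it gives \eqref{BS} for the other, since
$\oint_\ell\dd z/(z-q)\in2\pi i\Z$.
\end{proof}

\subsection{Convergence of the Quartic}
For $x\notin\mathcal N_k$, write the modified quartic of the quadruple in
Proposition \ref{admProp} as $P(\,\cdot\,;x,E_k(x))$. The function $E_k$ is
continuous off $\mathcal N_k$. Removing this discrete set does not disconnect any
domain, and we leave its removal implicit.

\begin{proposition}\label{convProp}
For each $x\in\Oup$ there is exactly one $E(x)$ for which $P(\,\cdot\,;x,E(x))$ is
Boutroux. The function $E$ is continuous, and $E_k\to E$ locally uniformly in
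$\Oup$.
\end{proposition}

\begin{proof}
\emph{A bound.} We first show that $E_k$ is uniformly bounded on compact subsets of
$\Ci$ for large $k$. Otherwise $\rho:=|E_k(x)|^{1/4}\to\infty$ along a sequence
with $k\to\infty$ and $x$ bounded. Rescaling $z$ by $\rho$ in \eqref{Ric0} shows
that
\[
\bigl(\hbar/\rho^3,\ \rho^{-4}P_0(\rho z),\ q/\rho,\ p/\rho^2\bigr)
\]
is admissible. Its modified quartic is
\[
\rho^{-4}\Bigl(P(\rho z;x,E_k(x))
+\frac{\hbar\,p\,\bar q\,(\rho^2-1)}{(1+|q|^2)(\rho^2+|q|^2)}\Bigr).
\]
Since $|p|\le M(\rho^2+|q|^2)$, a subsequence converges to $z^4+E_*$ with
$|E_*|=1$. This quartic is Boutroux by Proposition \ref{quantProp}. So is $z^4$,
which contradicts Proposition \ref{uniqueProp}.

\emph{Four possible limits.} Call $(x,E)$ a \emph{limit pair} if it is the limit of
$(x_n,E_{k_n}(x_n))$ with $k_n\to\infty$. By Proposition \ref{quantProp}, the
quartic of a limit pair either has a multiple zero or is Boutroux.

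The three roots $T_1,T_2,T_3$ of \eqref{cubic} are analytic and distinct in $\Oup$,
and they remain so across its two sides. Number them so that $T_1$ continues
$T|_{\Oright}$ and $T_2$ continues $T|_{\Oleft}$. These two are different, by the
description of the ray in Section \ref{regionSec}. Let $E^{(m)}(x)$ be the constant
term of \eqref{degenerate} with $T=T_m$. The three values are distinct, since
\eqref{quartic} cannot have two double zeros.

\emph{Near the two sides.} Choose $x_1$ on the curved side and $x_2$ on the ray,
both different from $x_*$, and let $m\in\{1,2\}$. At $x_m$ the root $T_m$ has
$\Real\xi=0$, so $E^{(m)}(x_m)$ is the unique Boutroux value there. Every limit pair
over $x_m$ thus has one of the three values $E^{(1)}(x_m)$, $E^{(2)}(x_m)$,
$E^{(3)}(x_m)$. Given a small $\delta>0$, there is therefore a disk $D_m$ about
$x_m$ on which, for large $k$, $E_k$ is everywhere within $\delta$ of one of these
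numbers. By continuity it is the same number throughout $D_m$.

On $D_m\cap\Omega_0$, Theorem \ref{thm0} and Cauchy's estimate give $q\to iT_m/2$
and $p\to0$, so $E_k\to E^{(m)}$ locally uniformly there. Hence, if $\delta$ and
$D_m$ are small enough, $E_k$ stays away from $E^{(m')}$ on $D_m$ for each
$m'\ne m$.

\emph{Connectedness.} Let $U$ be a relatively compact domain in $\Oup$ that meets
$D_1$ and $D_2$. The limit pairs over $\overline U$ form a compact set. It is
covered by the three graphs $E=E^{(m)}(x)$ and the set of Boutroux pairs. These four
sets are closed, and they are disjoint by Proposition \ref{nondegProp}. For large
$k$, the connected graph of $E_k$ over $U$ therefore lies within $o(1)$ of just one
of them. Its behavior on $D_1$ rules out $E^{(2)}$ and $E^{(3)}$, and its behavior
on $D_2$ rules out $E^{(1)}$.

So every limit pair over $U$ is Boutroux. Such pairs exist over every $x\in U$,
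because $E_k$ is bounded. By Proposition \ref{uniqueProp} there is only one over
each $x$. This gives the continuity of $E$ and the locally uniform convergence.
\end{proof}

\subsection{Extraction Formula}
We now solve the two conditions \eqref{BS} for $q$. We use the classical
reciprocity law: if a differential $\Xi$ on $\T$ has only two poles $p_1$ and $p_2$,
simple and with residues $1$ and $-1$, then
\begin{equation}\label{recip}
\oint_\fb\Xi-\frac{\B}{2\pi i}\oint_\fa\Xi\equiv\A(p_1)-\A(p_2)\pmod{\mathcal L}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The statements about $E(x)$ and the chain follow from Propositions \ref{convProp},
\ref{nondegProp}, and \ref{quantProp}. The chain depends continuously on $x$.
Indeed, a $\phi$-straight arc between simple zeros persists under small changes of
the quartic, and it is level whenever the quartic is Boutroux. In particular,
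\eqref{chordal} extends to $\mathcal N_k$ by continuity.

It suffices to show that every sequence $(k_n,x_n)$ with $k_n\to\infty$,
$x_n\notin\mathcal N_{k_n}$, and $x_n\to x_\infty\in\Oup$ has a subsequence along
which \eqref{chordal} holds. We drop the index from $k$ and $x$, and put
\[
R^2=P(z;x,E(x)),\qquad\Delta:=E_k(x)-E(x)\to0,\qquad R_n^2=R^2+\Delta .
\]
We may assume that the oriented chains converge. Take two disjoint thin loops around
each of the limiting arcs $\Sigma_1$ and $\Gamma$. Along a subsequence, $q$ stays
away from one loop of each pair. These two loops lift to $\fa$ and $\fb$, so
\eqref{BS} holds on both cycles, with $1/\hbar=2ik$.

For $\gamma\in\{\fa,\fb\}$ we have
\begin{equation}\label{expand}
\oint_\gamma R_n\dd z=I_\gamma+\tfrac12\Delta J_\gamma+\Oh(\Delta^2).
\end{equation}
Since $I_\gamma$ is real and $g$ is bounded on the loops, the real part of
\eqref{BS} gives $\Imag(\Delta J_\gamma)=\Oh(1/k+|\Delta|^2)$. The periods $J_\fa$
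and $J_\fb$ are linearly independent over $\R$, so $\Delta=\Oh(1/k)$.

It follows that $p^2-R(q)^2=\Delta-\hbar(q-\chi p)=\Oh((1+|q|)/k)$. There is
therefore a point $(\hat q,\hat p)$ of $\T$ within $\Oh(1/k)$ of $(q,p)$. For
bounded $q$ this holds because the curve is smooth. For large $q$, take $\hat q=q$
and $\hat p=\pm R(q)$. Set
\[
\Xi:=\Bigl(\frac{R+\hat p}{z-\hat q}-z+\kappa\Bigr)\frac{\dd z}{2R},\qquad
\kappa:=\chi p+\frac\Delta\hbar .
\]
Then \eqref{BS} and \eqref{expand} become
\[
\oint_\gamma\Xi\equiv\pi i-2ikI_\gamma+\Oh(1/k)\pmod{2\pi i},\qquad
\gamma\in\{\fa,\fb\}.
\]
The only poles of $\Xi$ are $(\hat q,\hat p)$ and $\infty^-$. They are simple, with
residues $1$ and $-1$. So \eqref{recip} and \eqref{constants} give
\[
\A(\hat q,\hat p)+\A(\infty)\equiv-\K-k\varphi+\Oh(1/k)\pmod{\mathcal L}.
\]
The function $Z$ is even, and it is Lipschitz as a map to the sphere, uniformly for
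$x$ near $x_\infty$. Hence $\operatorname{ch}(\hat q,Y_k)=\Oh(1/k)$, which proves
\eqref{chordal}. Formula \eqref{thetaForm} follows from the identities in Appendix
\ref{thetaApp}.
\end{proof}

\appendix
\section{The Theta-Function Formula}\label{thetaApp}

Let $\Theta(t):=\sum_{n\in\Z}e^{nt+\B n^2/2}$ and $L:=\Theta'/\Theta$. The function
$L$ is $2\pi i$-periodic, satisfies $L(t+\B)=L(t)-1$, and has simple poles of
residue $1$ on $\K+\mathcal L$. Following \cite{SB}, put
\[
\A_{-1}:=-\frac{2\pi i}{J_\fa},\qquad
Q:=\frac{BD-AC}{B+D-A-C}=-\frac{B^2+D^2-A^2-C^2}{2(B+D-A-C)}.
\]
The last equality uses $A+B+C+D=0$. The denominator is nonzero, since otherwise $P$
would be even. As in \cite{SB}, $Q$ is placed on the sheet where
$R(Q)=(Q-A)(Q-C)$. With $t_\pm:=\A(\infty)\pm(\A(Q)+\K)$, the remaining quantities
in \eqref{thetaForm} are
\[
\mathfrak L_{22}:=L(t_++kF_1U)-L(t_+),\qquad
\mathfrak L_{12}:=L(t_-+kF_1U)-L(t_-),
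\]
where $F_1$ and $U$ are recalled below. All congruences are modulo $\mathcal L$.

\emph{The elliptic function.} The function $(z-A)(z-C)/R$ has degree two on $\T$. It
vanishes at $A$ and $C$, and it equals $1$ at $\infty^+$ and $Q$. By Abel's theorem,
$\A(\infty)+\A(Q)\equiv\A(C)\equiv\K\equiv-\K$. We claim that
\begin{equation}\label{identity}
\A_{-1}\bigl[L(t_++t)-L(t_+)-L(t_-+t)+L(t_-)\bigr]+Q=Z(\A(\infty)+\K+t).
\end{equation}
Both sides are elliptic in $t$. Since $Z$ has residues $\pm\A_{-1}$ at
$\pm\A(\infty)$, both have residue $\A_{-1}$ at $t\equiv\K$, residue $-\A_{-1}$ at
$t\equiv\K-2\A(\infty)$, and no other poles. Both equal $Q$ at $t=0$. This proves
\eqref{identity}.

\emph{The phase.} In \cite{SB}, $U$ is the $\fb$-period of $z^2\dd z/R$ after a
holomorphic differential is subtracted to cancel the $\fa$-period. The resulting
differential is that of
\[
\A_{-1}\bigl[L(\A(z)-\A(\infty)-\K)+L(\A(z)+\A(\infty)-\K)\bigr],
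\]
since the poles and $\fa$-periods agree. So $U=-2\A_{-1}=4\pi i/J_\fa$. Next,
\[
F_1:=\frac1{2\pi}\Bigl(\omega\int_\Gamma\frac{\dd z}R
+\Omega\int_{\Sigma_2}\frac{\dd z}{R_+}\Bigr)
=\frac{\Omega J_\fa-\omega J_\fb}{4\pi}.
\]
The constants $\omega$ and $\Omega$ come from the left and right boundary values
$H_\pm$ of a primitive $H$ of $2iR$, cut along the chain and from $A$ to infinity.
Namely, $H_+-H_-=-i\omega$ on $\Gamma$, and the constant $H_++H_-$ changes by
$-i\Omega$ from $\Sigma_1$ to $\Sigma_2$.

The counterclockwise integral of $R$ around $\Sigma_2$ is $-\pi-I_\fa$, so
$\omega=2\pi+2I_\fa$. Integration along $\Gamma$ gives $\Omega=2I_\fb$. Therefore
\[
F_1U=i\Omega-\frac{\B}{2\pi}\omega=\varphi-\B .
\]
For $k\in\N$, taking $t=kF_1U\equiv k\varphi$ in \eqref{identity} shows that the
expression in parentheses in \eqref{thetaForm} is $Y_k$.

\end{document}
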